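# A short proof of the maximal energy theorem for unicyclic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that, for $n\ge16$, the hexagon with a pendant path is the unique unicyclic graph of order $n$ with maximal energy. The same argument settles every smaller order. The only graph-theoretic result quoted is Sachs' expansion of the characteristic polynomial, and every step can be checked by hand.

## 1. Introduction

The *energy* $E(G)$ of a graph is the sum of the absolute values of its adjacency eigenvalues. A graph is *unicyclic* if it is connected and has exactly one cycle. The *tadpole* $P_n^\ell$ is obtained by joining a vertex of the cycle $C_\ell$ to an end of the path $P_{n-\ell}$. We put $P_n^n=C_n$.

**Theorem.** *Among the unicyclic graphs of order $n\geq 3$, the unique graph of maximal energy is*

- *$P_n^6$ if $n\ge 16$ or $n\in\{8,12,14\}$;*
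- *$C_n$ if $n\in\{3,5,6,7,9,10,11,13,15\}$;*
- *$P_4^3$ if $n=4$.*

**Previous proofs.** Apart from the exception at $n=4$, this was conjectured by Caporossi, Cvetković, Gutman and Hansen [3]. It was proved in three stages.

1. Hou, Gutman and Woo [8] compared coefficients of characteristic polynomials. They settled the bipartite graphs other than $C_n$ and reduced the non-bipartite case to tadpoles.
2. Huo, Li and Shi [9], and independently Andriantiana [1], compared $C_n$ with $P_n^6$.
3. Huo, Li and Shi [10] compared the tadpoles having an odd cycle with $P_n^6$.

Andriantiana and Wagner [2] also proved the conjecture, by careful estimates of Coulson integrals for tadpoles. They further treated the second-largest energy and the non-bipartite maximum. The proofs in [9, 10] rest on lengthy symbolic calculations and on numerically evaluated integrals and energies; [10] tabulates about seventy numerical comparisons.

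**What is new.** The theorem is known. The contribution here is a short, self-contained proof that replaces all three stages.

- If the order or the cycle length is even, every graph other than $C_n$ is compared with $P_n^6$ by a pointwise inequality that takes a few lines.
- If both are odd, we compare with $C_n$ instead. The comparison is uniform in both parameters and reduces to $\int_0^1(3t^4-2t^2)\,dt<0$.
- A single factorization compares $C_n$ with $P_n^6$ for every $n\geq7$, including the exceptional orders.

No computer algebra, numerical integration or numerical eigenvalue computation is needed.

The background tools are classical. They are Coulson's integral [4], induction on leaves for matching numbers [6, 8], and the ordering of unions of two paths [7]. We prove the forms that we use. As I recall, a rationalizing substitution like ours also appears in [1, 2]. I did not have those two texts at hand, and I claim no novelty for the substitution.

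## 2. Preliminaries

### The integral

Throughout,
$$0<t<1,\qquad q=t^2,\qquad x=\frac1t-t .$$
Integrals with respect to $x$ are over $(0,\infty)$, so that
$$\int g\,dx=\int_0^1 g\cdot\frac{1+q}{q}\,dt. \tag{1}$$
For integers $k\ge1$ put
$$\alpha(k)=\int\log(1+q^k)\,dx,\qquad \beta(k)=-\int\log(1-q^k)\,dx .$$
Both are positive and decreasing in $k$.

**Lemma 1.** *We have $\beta(1)=2$, and*
$$0<\alpha(k)-\frac{\pi^2}{12k}<\frac{0.4}{k^3},\qquad 0<\beta(k)-\frac{\pi^2}{6k}<\frac{0.4}{k^3}.$$

*Proof.* Expand the logarithms. By (1),
$$\int\frac{q^{jk}}j\,dx=\frac{4k}{4j^2k^2-1}=\frac1{j^2k}+\varepsilon_j,\qquad \varepsilon_j=\frac1{j^2k(4j^2k^2-1)}\le\frac1{3j^4k^3}.$$
So the two differences are $\sum_{j\ge1}(-1)^{j-1}\varepsilon_j$ and $\sum_{j\ge1}\varepsilon_j$. Both are positive because $\varepsilon_j$ is positive and decreasing. Both are at most $\zeta(4)/(3k^3)<0.4/k^3$. Finally, $\beta(1)=\sum_{j\geq 1} 4/(4j^2-1)$ telescopes to $2$. ∎

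Let $G$ have order $n$, characteristic polynomial $\phi(G,\cdot)$ and eigenvalues $\lambda_1,\dots,\lambda_n$. Define
$$\Phi_G=t^n\,|\phi(G,ix)|,\qquad I(G)=\int\log\Phi_G\,dx .$$
Since $tx=1-q$, we have
$$\log\Phi_G=n\log(1-q)+\tfrac12\sum_j\log(1+\lambda_j^2/x^2).$$
The elementary integral $\int\log(1+\lambda^2/x^2)\,dx=\pi|\lambda|$ now gives Coulson's formula in the form
$$I(G)=\frac\pi2E(G)-2n. \tag{2}$$
It therefore suffices to maximize $I(G)$.

### Matchings

Let $m_k(H)$ be the number of $k$-edge matchings of a graph $H$ of order $h$. Put
$$M(H)=t^h\sum_k m_k(H)\,x^{h-2k}=\sum_k m_k(H)\,q^k(1-q)^{h-2k}.$$
The graph with no vertices has $M=1$. The function $M$ is multiplicative over components and increases when an edge is added. For an edge $uv$,
$$M(H)=M(H-uv)+qM(H-u-v).$$
If $v$ is a leaf, the first term on the right equals $(1-q)M(H-v)$.

For every integer $k$ define
$$p_k=\frac{1-(-q)^{k+1}}{1+q},\qquad\text{so that}\qquad p_k=(1-q)p_{k-1}+qp_{k-2}. \tag{3}$$
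Since $p_0=1$ and $p_1=1-q$, we have $p_k=M(P_k)>0$ for $k\ge0$. Also $p_{-1}=0$ and $p_{-2}=1/q$. Hence
$$p_k\ge0\quad(k\ge-2),\qquad qp_{k-2}\le p_k\quad(k\ge0). \tag{4}$$
Deleting a cycle edge at the vertex where the path is attached gives $M(P_n^\ell)=f_{n,\ell}$, where
$$f_{n,\ell}=p_n+q\,p_{\ell-2}\,p_{n-\ell}.$$
In particular, $M(C_n)=p_n+qp_{n-2}=1+(-q)^n$.

**Lemma 2.** *Let $H$ have order $n$. If $H$ is a forest, then $M(H)\le p_n$. If $H$ has exactly one cycle, of length $\ell$, then $M(H)\le f_{n,\ell}$.*

*Proof.* We use induction on $n$. By adding edges between components, we may assume that $H$ is connected. If $n\le1$ or $H$ is a cycle, equality holds. Otherwise $H$ has a leaf $v$ with neighbour $u$, and
$$M(H)=(1-q)M(H-v)+qM(H-u-v).$$
For a tree, the claim follows from (3).

If $H$ has a cycle, then $M(H-v)\le f_{n-1,\ell}$. We also have $M(H-u-v)\le f_{n-2,\ell}$. Indeed, either $H-u-v$ contains the cycle, or it is a forest and $M(H-u-v)\le p_{n-2}\le f_{n-2,\ell}$. By (3), $(1-q)f_{n-1,\ell}+qf_{n-2,\ell}=f_{n,\ell}$. ∎

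From now on $n$ is fixed, and we write $f_\ell=f_{n,\ell}$. Substituting the formula for $p_k$ verifies the identities
$$p_{a+b}-p_ap_b=q\,p_{a-1}p_{b-1},\qquad p_2p_{a+b-2}-p_ap_b=q^3p_{a-3}p_{b-3}.$$
Take $a=\ell-2$ and $b=n-\ell$, where $3\le\ell<n$. Using (4) for the signs, we obtain
$$M(C_n)-f_\ell=q^2p_{\ell-3}\,p_{n-\ell-1}\ge0, \tag{5}$$
$$f_4-f_\ell=q^4p_{\ell-5}\,p_{n-\ell-3}\ge0. \tag{6}$$

### The contribution of the cycle

Let $G$ be unicyclic of order $n$, with cycle $C$ of length $\ell$. Write $G-C$ for the forest left after deleting the vertices of $C$. For such a graph, Sachs' expansion [5] states that
$$\phi(G,y)=\sum_k(-1)^km_k(G)\,y^{n-2k}-2\sum_k(-1)^km_k(G-C)\,y^{n-\ell-2k}.$$
Setting $y=ix$ gives
$$\Phi_G=\bigl|M(G)-2(-it)^\ell M(G-C)\bigr|.$$
If $\ell$ is even, each matching of $G-C$ can be extended by either perfect matching of $C$, so $M(G)\ge2q^{\ell/2}M(G-C)$. Lemma 2 therefore yields
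$$\Phi_G\le\begin{cases} f_\ell, & \ell\equiv0\pmod4,\\[2pt] f_\ell+2q^{\ell/2}p_{n-\ell}, & \ell\equiv2\pmod 4,\\[2pt] \sqrt{f_\ell^2+4q^\ell p_{n-\ell}^2}, & \ell\text{ odd}.\end{cases} \tag{7}$$
For the two candidates $L=P_n^6$ and $C_n$, we have the exact values
$$\Phi_L=f_6+2q^3p_{n-6},\qquad \Phi_{C_n}=\begin{cases}1+q^n,& n\text{ odd},\\[2pt] \bigl(1-(-q)^{n/2}\bigr)^2,& n\text{ even}.\end{cases} \tag{8}$$

## 3. Only the two candidates can be maximal

**Proposition 3.** *Let $G$ be a unicyclic graph of order $n\ge7$, other than $C_n$ and $L$, with cycle length $\ell$. If $n$ and $\ell$ are both odd, then $I(G)<I(C_n)$. Otherwise $I(G)<I(L)$.*

*Proof.* Note that $\ell<n$.

**Case 1: $\ell=6$.** By Lemma 2,
$$\Phi_L-\Phi_G\ge M(L)-M(G)\ge0.$$
So $I(G)<I(L)$ unless $M(G)=M(L)$ identically, which would force $m_2(G)=m_2(L)$.

In a graph with $n$ edges and degrees $d_v$, we have $m_2=\binom n2-\sum_v\binom{d_v}2$. Thus the degrees of $G$, like those of $L$, would satisfy $\sum(d_v-2)=0$ and $\sum(d_v-2)^2=2$. They would then be $3,2,\dots,2,1$. This makes $G$ a tadpole, so $G\cong L$, a contradiction.

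**Case 2: $\ell$ is even and $\ell\ne6$.** If $\ell\ge10$, then $q^{\ell/2}p_{n-\ell}\le q^4p_{n-8}$ by (4). So for either residue of $\ell$ modulo $4$, (6) and (7) give $\Phi_G\le f_4+2q^4p_{n-8}$. By (6) and (4),
$$f_4-f_6=q^4(1-q)p_{n-9}\le q^3(1-q)p_{n-7}.$$
Since $p_{n-7}>0$, we conclude that
$$\Phi_G<f_6+2q^3\bigl((1-q)p_{n-7}+qp_{n-8}\bigr)=f_6+2q^3p_{n-6}=\Phi_L .$$

**Case 3: $\ell$ is odd and $n$ is even.** By (3), $p_j<1/(1+q)<p_k$ whenever $j$ is odd and $k$ is even. Hence $f_\ell\le f_6$ and $p_{n-\ell}^2\le p_np_{n-6}\le f_6p_{n-6}$. By (7),
$$\Phi_G^2\le f_6^2+4q^3f_6p_{n-6}<(f_6+2q^3p_{n-6})^2=\Phi_L^2 .$$

**Case 4: $\ell$ and $n$ are odd.** Put $b=n-\ell$, which is even and at least $2$. Put $c=M(C_n)=1-q^n$. Then $\Phi_{C_n}^2=c^2+4q^n$, and
$$p_b^2-q^b=\frac{(1-q^b)(1-q^{b+2})}{(1+q)^2}=p_{b-1}p_{b+1}.$$
By (7) and (5),
$$\begin{aligned}\Phi_G^2-\Phi_{C_n}^2&\le4q^\ell(p_b^2-q^b)-(c-f_\ell)(c+f_\ell)\\ &=q^2p_{b-1}\Bigl[\,4q^{\ell-2}p_{b+1}-p_{\ell-3}(c+f_\ell)\Bigr].\end{aligned}$$
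Write $y=q^{\ell-2}$, so that $y\le q$. Since $b+2<n$, formula (3) gives
$$p_{\ell-3}=\frac{1+y}{1+q},\qquad p_{b+1}\le\frac c{1+q}\le p_n\le f_\ell .$$
So the square bracket is at most
$$\frac c{1+q}\left(4y-\frac{(1+y)(2+q)}{1+q}\right)=c\,\frac{(2+3q)y-(2+q)}{(1+q)^2}\le c\,\frac{3q-2}{1+q}.$$
The last step uses $y\le q$ and $3q^2+q-2=(3q-2)(1+q)$.

Now divide by $\Phi_{C_n}^2=(1+q^n)^2$, apply $\log z\le z-1$ to $z=\Phi_G^2/\Phi_{C_n}^2$, and integrate using (1). The result is
$$2\bigl(I(G)-I(C_n)\bigr)\le\int_0^1W(q)\,q(3q-2)\,dt,\qquad W(q)=\frac{(1-q^b)(1-q^n)}{(1+q)(1+q^n)^2}.$$
The function $W$ is positive and decreasing on $(0,1)$. Hence $W(q)(3q-2)\le W(\frac23)(3q-2)$ on both sides of $q=\frac23$. It follows that
$$2\bigl(I(G)-I(C_n)\bigr)\le W(\tfrac23)\int_0^1(3t^4-2t^2)\,dt=-\tfrac1{15}W(\tfrac23)<0. \qquad ∎$$

## 4. The energy of $P_n^6$

**Proposition 4.** *There is a constant $\kappa$ with $0.184<\kappa<0.188$ such that, for all $n\ge7$,*
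$$\begin{aligned}\kappa+\alpha(n-3)&<I(P_n^6)<\kappa+\alpha(n-4)&&\text{if $n$ is even},\\ \kappa-\beta(n-4)&<I(P_n^6)<\kappa-\beta(n-3)&&\text{if $n$ is odd}.\end{aligned}$$

*Proof.* By (8), $\Phi_L=p_n+(qp_4+2q^3)p_{n-6}$, where $qp_4+2q^3=q-q^2+3q^3-q^4+q^5$. Substituting (3) and factoring gives
$$(1+q)\Phi_L=(1-q+q^2)\Bigl[(1+2q+q^3)+(-1)^nq^{n-4}(1+2q^2+q^3)\Bigr].$$
Since $1+2q+q^3=(1+q)^2-q^2(1-q)$, this can be written as
$$\Phi_L=(1+q^3)(1-u)\bigl(1+(-1)^n\theta q^{n-4}\bigr), \tag{9}$$
where
$$u=\frac{q^2(1-q)}{(1+q)^2},\qquad\theta=\frac{1+2q^2+q^3}{1+2q+q^3}.$$
Termwise comparison shows that $q<\theta<1$. Taking logarithms in (9) and integrating gives the four bounds, with
$$\kappa=\alpha(3)+\int\log(1-u)\,dx .$$

It remains to estimate $\kappa$. The hexagon has eigenvalues $\pm2,\pm1,\pm1$, so (8) and (2) give $\alpha(3)=\frac12I(C_6)=2\pi-6$. By (1),
$$\int u\,dx=\int_0^1\Bigl(2-t^2-\frac2{1+t^2}\Bigr)dt=\frac53-\frac\pi2 .$$
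Since $(1+q)^2\ge4q$, we have $0<u\le q(1-q)/4\le1/16$. Therefore
$$u\le-\log(1-u)\le u+\frac{u^2}{2(1-u)}\le\frac{31}{30}\,u .$$
As $2\pi-6=0.28318\ldots$ and $\frac53-\frac\pi2=0.09587\ldots$, we obtain
$$0.184<2\pi-6-\frac{31}{30}\Bigl(\frac53-\frac\pi2\Bigr)\le\kappa\le2\pi-6-\Bigl(\frac53-\frac\pi2\Bigr)<0.188 . \qquad ∎$$

## 5. Proof of the theorem

For $n\ge7$, Proposition 3 leaves only $C_n$ and $L=P_n^6$ to be compared. By (8),
$$I(C_n)=\begin{cases}\alpha(n),& n\text{ odd},\\ 2\alpha(n/2),& n\equiv2\pmod4,\\ -2\beta(n/2),& n\equiv0\pmod4.\end{cases}$$
We apply Proposition 4. All bounds on $\alpha$ and $\beta$ below follow from Lemma 1 and $\pi^2/12=0.82246\ldots$

**Orders $n\ge16$.**

- If $n\equiv0\pmod 4$, then $I(L)>0>I(C_n)$.
- If $n\equiv2\pmod4$, then $I(L)>\kappa>0.184>2\alpha(9)\ge I(C_n)$.
- If $n$ is odd, then $I(L)>\kappa-\beta(13)>0.184-0.127>0.049>\alpha(17)\ge I(C_n)$.

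By (2), $P_n^6$ is the unique unicyclic graph of maximal energy for every $n\ge16$.

**Orders $7\le n\le15$.**

- If $n=8$ or $12$, then again $I(L)>0>I(C_n)$.
- If $n=14$, then $I(L)>\kappa+\alpha(11)>0.184+0.074>0.238>2\alpha(7)=I(C_n)$.
- If $n=10$, then $I(L)<\kappa+\alpha(6)<0.188+0.139<0.328<2\alpha(5)=I(C_n)$.
- If $n$ is odd, then $I(L)<\kappa-\beta(12)<0.188-0.137<0.054<\alpha(15)\le I(C_n)$.

**Orders $n\le6$.** Let $n\in\{5,6\}$ and $G\not\cong C_n$. If $\ell=4$, then (7), (5) and (8) give $\Phi_G\le f_4\le1+(-q)^n<\Phi_{C_n}$. If $\ell$ is odd, Cases 3 and 4 of Proposition 3 apply unchanged, with $L=C_6$ when $n=6$. In every case $E(G)<E(C_n)$.

For $n=4$, the only graphs are $C_4$, which has energy $4$, and $P_4^3$. The latter is non-regular with average degree $2$, so its largest eigenvalue exceeds $2$. Its eigenvalues sum to zero, so its energy exceeds $4$. For $n=3$, the only graph is $C_3$. ∎
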